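\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\tp}{^{\mathsf T}}
\numberwithin{equation}{section}

\title{\bfseries Pinned simplices and distance graphs\\ in dense subsets of the integer lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
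Lyall, Magyar, Newman, and Woolfitt proved that a subset of $\Z^D$ of
positive upper Banach density contains pinned copies of all large dilates
$q\sqrt\lambda\,\Delta$ of a nondegenerate lattice $k$-simplex $\Delta$,
for a fixed $q$, provided that $D\geq2k+3$. We obtain this conclusion for
\[
 D\geq\max\{32,\,k+10\}.
\]
When $k\geq29$ and $k\equiv5\pmod8$, we show that the exact threshold is
$D=k+3$. The method applies more generally to proper $k$-degenerate distance
graphs, in a dimension that does not depend on the number of vertices.
\end{abstract}
\tableofcontents

\section{Introduction}\label{sec:intro}

The upper Banach density of a set $A\subset\Z^D$ is
\[
 \delta^*(A)=\lim_{N\to\infty}\ \sup_{t\in\Z^D}
 \frac{|A\cap(t+\{1,\ldots,N\}^D)|}{N^D}.
\]
The same notion makes sense for measurable subsets of $\R^D$. Furstenberg,
Katznelson, and Weiss~\cite{FKW} showed that a planar set of positive density
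realizes every large distance. Bourgain~\cite{Bourgain} found all large
dilates of a nondegenerate $k$-simplex when $D\geq k+1$. Huckaba, Lyall, and
Magyar~\cite{HLM} gave a version with one vertex pinned when $D\geq k+2$, and
Lyall and Magyar~\cite{LMgraphs} extended Bourgain's theorem to proper
$k$-degenerate distance graphs.

In the lattice, squared distances are integers, and $A$ may lie in a
sublattice. The natural dilation factors are therefore $q\sqrt\lambda$, where
$q$ is fixed and $\lambda$ runs through the large integers. We use the
following rooted form of the terminology in \cite{LMgraphs}.

\begin{definition}\label{def:graph}
A \emph{distance graph} $\Gamma$ in $\R^d$ is a graph whose vertices are
distinct points $v_0,\ldots,v_n\in\R^d$. Its \emph{root} is $v_0$. Put
\[
 V_j=\{i<j:\ v_iv_j\text{ is an edge}\}.
\]
We call $\Gamma$ \emph{$k$-degenerate} if $|V_j|\leq k$ for all $j$,
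\emph{proper} if the points $v_i$ with $i\in V_j\cup\{j\}$ are affinely
independent for all $j$, and \emph{rational} if all squared edge lengths are
rational. For $\rho>0$, a \emph{copy} of $\rho\Gamma$ is a tuple of distinct
points $x_0,\ldots,x_n$ with $|x_i-x_j|=\rho|v_i-v_j|$ on every edge.
\end{definition}

A nondegenerate $k$-simplex, with all its edges, is a proper $k$-degenerate
distance graph.

\begin{definition}\label{def:pinned}
The graph $\Gamma$ has the \emph{pinned dilation property} in $\Z^D$ if for
every $\delta>0$ there is a positive integer $q$ such that the following
holds. For every $A\subset\Z^D$ with $\delta^*(A)\geq\delta$ there is
$\lambda_0$ such that, for every $\lambda_1\geq\lambda_0$, a single point
$t\in A$ is the root of a copy of $q\sqrt\lambda\,\Gamma$ in $A$ for all
integers $\lambda\in[\lambda_0,\lambda_1]$.
\end{definition}

In particular, $A$ then contains a copy of $q\sqrt\lambda\,\Gamma$ for every
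integer $\lambda\geq\lambda_0$. The cutoff $\lambda_1$ is needed because $A$
may be a union of widely separated cubes.

\begin{question}\label{question:main}
In which dimensions does a rational simplex, or a rational distance graph,
have the pinned dilation property?
\end{question}

Magyar proved the unpinned statement for a single edge when
$D\geq5$~\cite{Magyar08}, and for lattice $k$-simplices when
$D\geq2k+5$~\cite{Magyar09}. Trees were treated for $D\geq5$ by Lyall and
Magyar~\cite{LMtrees} and by Bulinski~\cite{Bulinski}. Lyall, Magyar, Newman,
and Woolfitt~\cite{LMNW} lowered the threshold for simplices to $D\geq2k+3$
and established the pinned statement in that range. To our knowledge, this is
the best previous result on pinned simplices. For the different problem of
finding a similar copy at an unspecified scale, see Lott, Magyar, and
Ponagandla~\cite{LMP}.

These thresholds are about twice the Euclidean ones, and a count of parameters
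suggests why. A vertex at prescribed distances of order $\sqrt\lambda$ from
$k$ given lattice points satisfies $k$ equations, so one expects about
$\lambda^{(D-2k)/2}$ positions for it. For $D<2k$, one cannot expect to
extend a typical partial copy. Our main result shows that the factor two is
nevertheless unnecessary.

\begin{theorem}\label{thm:main}
Let $d\geq32$ be divisible by $8$, and let $k\leq d-3$. Every proper rational
$k$-degenerate distance graph in $\R^d$ has the pinned dilation property in
$\Z^D$ for all $D\geq d$.
\end{theorem}

Let $D(k)$ be the least $D$ such that every nondegenerate rational $k$-simplex
has the pinned dilation property in $\Z^D$.

\begin{corollary}\label{cor:simplex}
For every $k\geq1$,
\[
 k+3\leq D(k)\leq\max\{32,\,k+10\}.
\]
If $k\geq29$ and $k\equiv5\pmod8$, then $D(k)=k+3$.
\end{corollary}

The upper bound is smaller than $2k+3$ for all $k\geq15$. When the edges have
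a common length, no Euclidean realization needs to be given in advance.

\begin{theorem}\label{thm:equal}
Let $H$ be a finite graph in which every nonempty subgraph has a vertex of
degree at most $k$. Choose any vertex as the root, and assign length one to
every edge. Then $H$ has the pinned dilation property in $\Z^D$ for all
$D\geq\max\{32,\,k+12\}$.
\end{theorem}

For instance, this covers all finite planar graphs in $\Z^{32}$.

Both theorems rest on a statement about triples of vectors. For a positive
definite integer $3\times3$ matrix $B$, let
\[
 \X(B)=\{X\in\Z^{d\times3}:X\tp X=B\},\qquad
 \text{and put}\qquad \kappa=\frac{3d}2-6.
\]
A \emph{system} is a probability space $(\Omega,\mu)$ with a
measure-preserving action $(T^x)_{x\in\Z^d}$. We denote by $\Pi_K$ the
orthogonal projection of $L^2(\mu)$ onto the functions invariant under
$K\Z^d$.

\begin{proposition}\label{prop:triples}
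Let $d\geq32$ be divisible by $8$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item There are a positive integer $c$ and, for each positive integer
$\lambda$, a random matrix $M_\lambda$ satisfying
\[
 M_\lambda\tp M_\lambda=\lambda I,\qquad cM_\lambda\in\Z^{d\times d},
\]
with the following property. For every $P\in\Z^{d\times3}$ of rank three and
every $\varepsilon>0$, there are a constant $C$ and events
$\mathcal G_\lambda$ of probability at least $1-\varepsilon$ such that
\[
 \Pr(\mathcal G_\lambda\text{ holds and }cM_\lambda P=X)\leq C\lambda^{-\kappa}
 \qquad\text{for all $\lambda$ and $X$}.
\]
\item Let $G$ be a positive definite integer $3\times3$ matrix. Then
$|\X(\lambda G)|\ll_G\lambda^\kappa$. Moreover, for linearly independent
$a,b\in\Z^3$ and $\varepsilon>0$, there are a positive integer $K$ and
$\eta>0$ such that
\[
 \int_\Omega\limsup_{\lambda\to\infty}\ \lambda^{-\kappa}
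 \Big|\sum_{X\in\X(\lambda G)}f(T^{Xa}\omega)f(T^{Xb}\omega)\Big|\,d\mu(\omega)
 \leq\varepsilon
\]
for every system and every measurable $f:\Omega\to[-1,1]$ with
$\|\Pi_Kf\|_2\leq\eta$.
\end{enumerate}
\end{proposition}

\paragraph{Outline of the proofs.}
We do not add vertices at scale $\sqrt\lambda$. We first construct a finite
family of copies of $\Gamma$ in $\Q^d$, in which each vertex has many possible
positions on a circle once the earlier vertices are chosen. We then apply one
similitude $M_\lambda$ to the entire family, so every partial copy that occurs
has many extensions.

A circle spans at most three dimensions. Hence, the error made at one vertex
is bounded by a nonnegative function of three vectors, however large $k$ is.
Part~(i) bounds the law of these vectors by the normalized counting measure on
$\X(\lambda G)$. Part~(ii) shows that, for this measure, different positions
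on the circle are nearly uncorrelated.

For part~(i), we choose a random maximal totally isotropic submodule of an
even unimodular lattice modulo $\lambda$. Its preimage, rescaled by
$\lambda^{-1/2}$, is again even and unimodular, as in Kneser's neighbor
construction~\cite{Kneser}. Three vectors that are independent modulo the
prime factors of $\lambda$ lie in the submodule with probability at most
$\lambda^{-\kappa}$, which is the power required. For part~(ii), the circle
method reduces the correlation to linear averages over a single sphere. We
treat these with the decomposition of Magyar, Stein, and Wainger~\cite{MSW}.

{\bf Structure.} In Section~\ref{sec:reduction}, we derive the theorems from
Proposition~\ref{prop:triples}. Its two parts are proved in
Sections~\ref{sec:similitudes} and~\ref{sec:correlation}.
Section~\ref{sec:remarks} gives the lower bound for $D(k)$ and lists the cases
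left open.

From now on, $d=2m\geq32$ is divisible by $8$. Constants implied by $\ll$ may
depend on $d$ and on any parameters shown as subscripts. We put $\T=\R/\Z$ and
$e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x\in\R$ to $\Z$.

\section{Reduction: from graphs to triples of vectors}\label{sec:reduction}

The geometry of the graph enters only through the following notion.

\begin{definition}
A \emph{branching family} of depth $n$ is a set $\mathcal T$ of tuples
$(w_0,\ldots,w_j)$, $0\leq j\leq n$, of distinct points of $\Q^d$ with
$w_0=0$. We require that $(0)\in\mathcal T$, and that for each
$(w_0,\ldots,w_j)\in\mathcal T$ with $j<n$, some circle contains infinitely
many points $w$ with $(w_0,\ldots,w_j,w)\in\mathcal T$.
\end{definition}

We regard $\R^d$ as a coordinate subspace of $\R^D$.

\begin{proposition}\label{prop:family}
Let $\mathcal T$ be a branching family of depth $n$, and let $\delta>0$. There
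is a positive integer $q$ with the following property. If $D\geq d$ and
$A\subset\Z^D$ satisfies $\delta^*(A)\geq\delta$, then there is $\lambda_0$
such that, for each $\lambda_1\geq\lambda_0$, some $t\in A$ satisfies the
following. For every integer $\lambda\in[\lambda_0,\lambda_1]$, there are
$(w_0,\ldots,w_n)\in\mathcal T$ and an orthogonal $d\times d$ matrix $O$ with
\[
 t+q\sqrt\lambda\,Ow_i\in A\qquad(0\leq i\leq n).
\]
\end{proposition}

We first construct the families and then prove the proposition.

\subsection{Rational copies}

By the Hasse--Minkowski theorem, a positive definite rational quadratic form
in at least four variables represents every positive rational number
\cite[Chapter~IV]{Serre}. We use this as follows. Let $z\in\Q^d$, let $U$ be a
rational subspace of $\R^d$ with $\dim U\geq4$, let $\sigma>0$ be rational,
and consider the sphere
\begin{equation}\label{eq:sphere}
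 \Sigma=\{z+x:\ x\in U,\ |x|^2=\sigma\}.
\end{equation}
It has a rational point. By stereographic projection, rational points are
dense in it. If $w$ is such a point, a rational plane in $U$ containing $w-z$
cuts out a circle through $w$, and rational points are dense in that circle
too. Thus, \emph{every nonempty open subset of $\Sigma$ contains infinitely
many rational points of one circle}.

\begin{lemma}\label{lem:families}
Suppose that either
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item $\Gamma$ is a proper rational $k$-degenerate distance graph in $\R^d$
and $d\geq k+3$, or
\item $\Gamma=H$ is as in Theorem~\ref{thm:equal} and $d\geq k+5$.
\end{enumerate}
If $\Gamma$ has $n+1$ vertices, then there is a branching family of depth $n$
whose tuples of length $n+1$ are copies of $\Gamma$ with root $0$.
\end{lemma}

\begin{proof}
(a) Call $(w_0,\ldots,w_j)$ \emph{extendable} if it is an initial segment of a
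proper copy of $\Gamma$ in $\R^d$ with $w_0=0$. Let $\mathcal T$ consist of the
extendable tuples of rational points. Fix $(w_0,\ldots,w_{j-1})\in\mathcal T$
with $j\leq n$.

Suppose that $V_j\ne\varnothing$. The points at the prescribed distances from
the $w_i$, $i\in V_j$, form a sphere \eqref{eq:sphere}. Here $z$ lies in the
affine hull of these points, and $U$ is the orthogonal complement of their
differences. Properness gives $\sigma>0$ and $\dim U=d-|V_j|+1\geq4$. The
center is found by solving a nonsingular linear system. Hence, $z$, $U$, and
$\sigma$ are rational, and they vary continuously under small perturbations
of the $w_i$.

The set of $w_j\in\Sigma$ for which $(w_0,\ldots,w_j)$ is extendable is
nonempty. It is also open. Indeed, take a proper copy, move $w_j$ slightly
within $\Sigma$, and successively replace each later vertex having an earlier
neighbor by the nearest point of its perturbed sphere. All movements are
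small, so distinctness and affine independence persist. The observation before
the lemma now provides the circle. If $V_j=\varnothing$, the admissible $w_j$
form a nonempty open subset of $\R^d$ for the same reason. This set contains a
small sphere of the form \eqref{eq:sphere}, and we conclude as before.

(b) We use an orthogonal representation, as in \cite{FKS}. Order the vertices
so that each has at most $k$ earlier neighbors, and then move the root to the
front. Each vertex now has at most $k+1$ earlier neighbors. Fix $z_0\in\Q^d$
with $|z_0|^2=\frac12$. Consider tuples $z_0,\ldots,z_j$ of distinct rational
vectors of squared length $\frac12$ in which adjacent vertices receive
orthogonal vectors. All edges then have length one. The next vector may be any
unused rational point of a sphere \eqref{eq:sphere} with
$\dim U\geq d-k-1\geq4$. Taking $w_i=z_i-z_0$ gives the family.
\end{proof}

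\subsection{Averages over a circle}

The order of the choices in the next lemma matters. The finite set
$\mathcal W$ is fixed before the common denominator $u$.

\begin{lemma}\label{lem:circle}
Let $\mathcal C$ be an infinite set of rational points on a circle in $\R^d$,
and let $\varepsilon>0$. There are a finite nonempty set
$\mathcal W\subset\mathcal C$ and a positive integer $u_0$ such that, for each
positive multiple $u$ of $u_0$, the following holds. The vectors
$uM_\lambda w$, $w\in\mathcal W$, are integral, and there are $K\geq1$ and
$\eta>0$ such that
\[
 \int_\Omega\limsup_{\lambda\to\infty}\ \E_{M_\lambda}
 \big|\E_{w\in\mathcal W}f(T^{uM_\lambda w}\omega)\big|\,d\mu(\omega)
 \leq3\varepsilon
\]
for every system and every measurable $f:\Omega\to[-1,1]$ with
$\|\Pi_Kf\|_2\leq\eta$.
\end{lemma}

\begin{proof}
Choose $P\in\Z^{d\times3}$ of rank three with $\mathcal C\subset P\Q^3$, and
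put $G=c^2P\tp P$. Then $cM_\lambda P\in\X(\lambda G)$. Let $C$ be the constant
in Proposition~\ref{prop:triples}(i), and choose $C_1$ with
$|\X(\lambda G)|\leq C_1\lambda^\kappa$.

A line meets a circle at most twice. We can therefore choose a finite set
$\mathcal W\subset\mathcal C$ of pairwise linearly independent vectors with
$|\mathcal W|\geq CC_1\varepsilon^{-2}$. Choose $u_0$ with
$u_0\mathcal W\subset cP\Z^3$. For a multiple $u$ of $u_0$, write
$uw=cPa_w$. The vectors $a_w\in\Z^3$ are pairwise linearly independent, and
$uM_\lambda w=(cM_\lambda P)a_w$ is integral.

Proposition~\ref{prop:triples}(i) and the Cauchy--Schwarz inequality give
\[
 \E_{M_\lambda}\big|\E_{w}f(T^{uM_\lambda w}\omega)\big|
 \leq\varepsilon+\Big(C\lambda^{-\kappa}\sum_{X\in\X(\lambda G)}
 \big|\E_wf(T^{Xa_w}\omega)\big|^2\Big)^{1/2}.
\]
Expand the square inside the parentheses. The diagonal terms contribute at
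most $CC_1/|\mathcal W|\leq\varepsilon^2$. Apply
Proposition~\ref{prop:triples}(ii), with $\varepsilon^2/C$ in place of
$\varepsilon$, to each pair $w\ne w'$. Let $K$ be the product of the resulting
integers and $\eta$ the least of the resulting bounds. Since
$\|\Pi_{K'}f\|_2\leq\|\Pi_Kf\|_2$ when $K'\mid K$, the upper limit of the
absolute value of the off-diagonal contribution has integral at most
$\varepsilon^2$. By Cauchy--Schwarz in $\omega$, the integral in the lemma is
at most $\varepsilon+\sqrt2\,\varepsilon$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:family}, Theorems~\ref{thm:main}
and~\ref{thm:equal}, and Corollary~\ref{cor:simplex}}

We remove one vertex at a time, as in \cite{Bourgain,LMgraphs}.

\begin{proof}[Proof of Proposition~\ref{prop:family}]
We may assume that $n\geq1$. Put $\varepsilon=\delta^{n+1}/(6n)$. Starting from
$(0)$, apply Lemma~\ref{lem:circle} to the circle of extensions of the current
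tuple, retain the extensions in $\mathcal W$, and repeat for each of them.
This produces a finite subfamily of $\mathcal T$. Choosing a retained extension
uniformly at each step defines a random tuple $(w_0,\ldots,w_n)$, independent
of $M_\lambda$.

Let $u$ be a common multiple of the finitely many integers $u_0$ that occur.
Taking a product and a minimum, we obtain $K$ and $\eta$ that are valid for
all the circles at once. Set
\[
 J=\lceil\eta^{-2}\rceil,\qquad q=uK^J.
\]
None of these choices depends on $A$.

Let $\Omega\subset\{0,1\}^{\Z^D}$ be the closure of the set of translates of
$\mathbf1_A$, with the shift action $T$, and let $E=\{\omega:\omega(0)=1\}$.
A weak limit of averages over suitable cubes is an invariant probability
measure $\mu$ with $\mu(E)\geq\delta$; this is Furstenberg's correspondence
principle. We restrict the action to $\Z^d$.

The functions $\Pi_{K^{j+1}}\mathbf1_E-\Pi_{K^j}\mathbf1_E$, $0\leq j<J$, are
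orthogonal, and their squared norms sum to at most one. Fix $j$ for which the
norm is at most $\eta$, and put
\[
 S^x=T^{K^jx},\qquad g=\Pi_{K^j}\mathbf1_E,\qquad f=\mathbf1_E-g.
\]
Then $g$ is $S$-invariant, $0\leq g\leq1$, and $f$ satisfies the hypothesis of
Lemma~\ref{lem:circle} for the action $S$. For $0\leq l\leq n$, define
\[
 \Phi_{\lambda,l}(\omega)=g(\omega)^{n-l}\,
 \E\prod_{i=1}^l\mathbf1_E(S^{uM_\lambda w_i}\omega).
\]
The invariance of $g$ implies that, almost everywhere,
\[
 |\Phi_{\lambda,l}(\omega)-\Phi_{\lambda,l-1}(\omega)|
 \leq\E_{w_1,\ldots,w_{l-1}}\E_{M_\lambda}
 \big|\E_{w_l}f(S^{uM_\lambda w_l}\omega)\big|.
\]
The innermost average is over the set $\mathcal W$ attached to
$(w_0,\ldots,w_{l-1})$. By Lemma~\ref{lem:circle}, the upper limit of the
right side has integral at most $3\varepsilon$. Since
$\int_Eg^n\,d\mu=\int g^{n+1}\,d\mu\geq\delta^{n+1}$, we obtain
\[
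 \int_E\liminf_{\lambda\to\infty}\Phi_{\lambda,n}\,d\mu
 \geq\delta^{n+1}-3n\varepsilon>0.
\]
Hence, there are $\omega\in E$ and $\lambda_0$ with
$\Phi_{\lambda,n}(\omega)>0$ for all $\lambda\geq\lambda_0$. Use this with
$K^{2(J-j)}\lambda$ in place of $\lambda$. For each $\lambda\geq\lambda_0$, we
find a tuple in $\mathcal T$ and an orthogonal matrix $O$ such that
\[
 \omega(q\sqrt\lambda\,Ow_i)=1\qquad(0\leq i\leq n).
\]
Only finitely many coordinates of $\omega$ are involved when
$\lambda\leq\lambda_1$. On them, $\omega$ agrees with $\mathbf1_A(t+\cdot)$
for some $t\in\Z^D$. This $t$ is the required pin.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:equal}]
Theorem~\ref{thm:main} follows from Lemma~\ref{lem:families}(a) and
Proposition~\ref{prop:family}. For Theorem~\ref{thm:equal}, take
$d=8\lfloor D/8\rfloor\geq\max\{32,k+5\}$ and use
Lemma~\ref{lem:families}(b) instead.
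\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simplex}]
Let $d$ be the least multiple of $8$ with $d\geq\max\{32,k+3\}$. Every
$k$-simplex can be placed in $\R^d$, so Theorem~\ref{thm:main} gives
$D(k)\leq d\leq\max\{32,k+10\}$. If $k\geq29$ and $k\equiv5\pmod8$, then
$d=k+3$. The lower bound is Lemma~\ref{lem:lower}.
\end{proof}

\section{Proof of Proposition~\ref{prop:triples}\textup{(i)}}
\label{sec:similitudes}

We recall the classical facts that we need; see \cite{OMeara}. There are
finitely many isometry classes of positive definite even unimodular lattices
of rank $d=2m$. For each of them and each prime $p$, including $p=2$, the form
$|x|^2/2$ is equivalent over $\Z_p$ to the split form
\begin{equation}\label{eq:split}
 (x,y)\longmapsto x\cdot y,\qquad x,y\in\Z_p^m.
\end{equation}
One such lattice is $\Lambda=E_8^{d/8}\subset\frac12\Z^d$. By the
Hasse--Minkowski theorem, we can choose representatives
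$\Lambda_1,\ldots,\Lambda_h$ of all the classes inside $\Q^d$. Fix $c_0\geq1$
with $c_0\Z^d\subset\Lambda_i$ for all $i$, and let $c=2c_0$.

\subsection{Random isotropic submodules}

A \emph{Lagrangian} of $\Lambda_i/\lambda\Lambda_i$ is a free direct summand
$W$ of rank $m$ over $\Z/\lambda\Z$ on which $|x|^2/2$ vanishes modulo
$\lambda$. We write $L_W$ for its preimage in $\Lambda_i$. By
\eqref{eq:split}, Lagrangians exist, and their number does not depend on $i$.

The next lemma bounds the probability that given vectors lie in a random
Lagrangian. An estimate of this kind, for one vector over a prime field, is
used for distance sets by Pham, Tran, and Xue
\cite[proof of Lemma~2.2]{PTX}.

\begin{lemma}\label{lem:lagrangian}
Let $s\mid\lambda$ and $1\leq r\leq3$. Suppose that
$z_1,\ldots,z_r\in\Lambda_i$ are linearly independent modulo every prime
divisor of $s$. For a uniformly chosen Lagrangian $W$ of
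$\Lambda_i/\lambda\Lambda_i$,
\[
 \Pr(z_1,\ldots,z_r\in L_W+s\Lambda_i)\leq s^{-\nu},
 \qquad \nu=rm-\frac{r(r+1)}2.
\]
\end{lemma}

Note that $\nu=m-1$ when $r=1$, and $\nu=\kappa$ when $r=3$.

\begin{proof}
By the Chinese remainder theorem, it suffices to treat $\lambda=p^\alpha$ and
$s=p^\beta$ with $1\leq\beta\leq\alpha$. We use the coordinates
\eqref{eq:split}.

We first describe the lifts of a Lagrangian $\overline W$ modulo $p$. Let $U$
be its projection to the $x$-coordinates. Choose a set $I$ of indices such that
$U$ projects bijectively to the coordinates in $I$. If
$(x,y)\in\overline W$ has $x_I=0$ and $y_{I^c}=0$, then $x=0$. Isotropy makes
$y$ orthogonal to $U$, so $y=0$. Thus, after interchanging $x_l$ and $y_l$ for
$l\notin I$, the subspace $\overline W$ is a graph $y=\overline Nx$. The matrix
$\overline N$ is alternating, that is, skew-symmetric with zero diagonal. The
Lagrangians modulo $p^\alpha$ above $\overline W$ are exactly the graphs of the
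alternating matrices $N\equiv\overline N\pmod p$. Their number is independent
of $\overline W$, so the reduction of $W$ modulo $p$ is uniform.

A split space of dimension $2m$ over $\mathbb F_p$ has
$\prod_{l=0}^{m-1}(p^l+1)$ Lagrangians \cite[Section~9.4]{BCN}. Let $Z$ be the
span of the $z_j$ modulo $p$. If the quadratic form does not vanish on $Z$, the
probability is zero. Otherwise, the Lagrangians containing $Z$ correspond to
those of the split space $Z^\perp/Z$, which has dimension $2(m-r)$. Hence,
\[
 \Pr(Z\subset\overline W)=\prod_{l=m-r}^{m-1}(p^l+1)^{-1}\leq p^{-\nu}.
\]

Condition on such a $\overline W$, and write $z_j=(x_j,y_j)$ in the coordinates
above. The $x_j$ are independent modulo $p$. After a change of basis in $x$ and
the dual change in $y$, they are the first $r$ standard vectors. The conditions
$y_j\equiv Nx_j\pmod{p^\beta}$ then prescribe the first $r$ columns of $N$
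modulo $p^\beta$. These columns contain $\nu$ independent entries, each uniform
in a fixed class modulo $p$. The conditional probability is therefore at most
$p^{-(\beta-1)\nu}$. Multiplying the two bounds proves the lemma.
\end{proof}

\subsection{Construction of the similitudes}

\begin{proof}[Proof of Proposition~\ref{prop:triples}\textup{(i)}]
Let $W$ be a Lagrangian of $\Lambda/\lambda\Lambda$. The lattice $L_W$ has
index $\lambda^m$ in $\Lambda$, and $|x|^2\in2\lambda\Z$ on $L_W$. Thus,
$\lambda^{-1/2}L_W$ is even and unimodular. For some $i=i(\lambda)$, it is
isometric to $\Lambda_i$ for at least a proportion $1/h$ of all $W$. For each
of these $W$, fix a matrix $M$ with
\[
 M\Lambda_i=L_W,\qquad M\tp M=\lambda I.
\]
Choose one of these $W$ uniformly, and let $M_\lambda=M$. Since
$c_0M\Z^d\subset\Lambda\subset\frac12\Z^d$, the matrix $cM$ is integral.
Lemma~\ref{lem:lagrangian} applies to this random $W$ with an extra factor $h$.

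We also need a Lagrangian on the side of $\Lambda_i$. Since
$\Lambda/L_W\cong(\Z/\lambda\Z)^m$, there are bases of $\Lambda_i$ and
$\Lambda$ in which
\[
 M=\operatorname{diag}(I_m,\lambda I_m),\qquad
 \lambda M^{-1}=\operatorname{diag}(\lambda I_m,I_m).
\]
The map $\lambda M^{-1}$ multiplies squared lengths by $\lambda$. It follows
that $\lambda M^{-1}\Lambda=L_{W'}$ for a Lagrangian $W'$ of
$\Lambda_i/\lambda\Lambda_i$. The diagonal forms also show that, for
$s\mid\lambda$ and $x\in\Lambda_i$,
\begin{equation}\label{eq:kernel}
 Mx\in s\Lambda\quad\Longrightarrow\quad x\in L_{W'}+s\Lambda_i.
\end{equation}
The lattice $L_{W'}$ determines $\lambda M^{-1}$ up to an isometry of
$\Lambda$. Hence, the map $W\mapsto W'$ is at most
$|\mathrm{Aut}(\Lambda)|$-to-one, and Lemma~\ref{lem:lagrangian} applies to
$W'$ with an extra factor $h|\mathrm{Aut}(\Lambda)|$.

Now fix $P$, put $P_0=c_0P$, and let $X=MP_0$, so that $cMP=2X$. The columns of
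$X$ lie in $L_W$. Define
\[
 Y=\Lambda\cap X\Q^3,\qquad
 \iota=\text{the exponent of }Y/X\Z^3,\qquad
 s(X)=\gcd(\iota,\lambda).
\]
Let $\mathcal G_\lambda$ be the event $s(X)\leq R$, where $R$ will be chosen
below.

Consider a fixed value of $X$ with $s=s(X)\leq R$. A basis $z_1,z_2,z_3$ of $Y$
is independent modulo every prime. If $MP_0=X$, then $\iota z_j\in L_W$. As
$\Lambda/L_W$ is free over $\Z/\lambda\Z$, this forces
$z_j\in L_W+(\lambda/s)\Lambda$. Lemma~\ref{lem:lagrangian} with $r=3$ yields
\[
 \Pr(MP_0=X)\leq h(\lambda/s)^{-\kappa}\leq hR^\kappa\lambda^{-\kappa}.
\]

It remains to bound the probability that $s(X)>R$. Suppose that $s(X)=s$. Then
$Y/X\Z^3$ has an element of order $s$. Consequently, $Xv\in s\Lambda$ for some
$v\in\{1,\ldots,s\}^3$ with $\gcd(v_1,v_2,v_3,s)=1$. By \eqref{eq:kernel},
\begin{equation}\label{eq:bad}
 P_0v\in L_{W'}+s\Lambda_i.
\end{equation}
Fix such a $v$, and write $P_0v=gz$ with $g\geq1$ and $z$ primitive in
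$\Lambda_i$. Let $n_0$ be the index of $P_0\Z^3$ in $\Lambda_i\cap P_0\Q^3$.
There are only $h$ choices of $i$, so $n_0\ll_P1$. Since $n_0z\in P_0\Z^3$, the
integer $g$ divides $n_0\gcd(v_1,v_2,v_3)$. Therefore, $\gcd(g,s)\leq n_0$.
Condition \eqref{eq:bad} implies that $z\in L_{W'}+s'\Lambda_i$, where
$s'=s/\gcd(g,s)\geq s/n_0$. By Lemma~\ref{lem:lagrangian} with $r=1$, this has
probability $\ll_Ps^{1-m}$. Summing over $v$ and $s$, we find
\[
 \Pr(s(X)>R)\ll_P\sum_{s>R}s^{4-m}.
\]
Since $m\geq16$, the probability is at most $\varepsilon$ for some $R$
depending only on $d$, $P$, and $\varepsilon$. This proves the assertion with
$C=hR^\kappa$.
\end{proof}

\section{Proof of Proposition~\ref{prop:triples}\textup{(ii)}}
\label{sec:correlation}

For positive integers $N,Q$ and a function $F:\Z^d\to\mathbb C$, define
\[
 \|F\|_{N,Q}=N^{2-d}\max_{0\leq n\leq N^2}\
 \sup_{\substack{r\in(Q!)^{-1}\Z^d\\ |\zeta|\leq2Q}}
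 \Big|\sum_{|x|^2=n}F(x)\,e\big((r+\zeta/N)\cdot x\big)\Big|.
\]
We first show that this seminorm controls sums over $\X(B)$. That estimate
holds for arbitrary bounded functions, so it can be used at each pin
separately. We then bound the seminorm along almost every orbit of a system.

\subsection{From triples to a single sphere}

Fix $N$, and let $I=\{-N,\ldots,N\}$. For $\beta\in\T$, put
\[
 H(\beta)=\min_{s\geq1}\big(s+N^2\|s\beta\|\big),\qquad
 \varphi(\beta)=\frac1N\sum_{|l|\leq2N}\min\Big\{1,\frac1{N\|l\beta\|}\Big\},
\]
where $s$ and $l$ are integers. We also use the sums
\[
 Z_1(\alpha)=\E_{x\in I}\,e(\alpha x^2),\qquad
 Z_2(\alpha_1,\alpha_2,\alpha_3)
 =\E_{y,z\in I}\,e(\alpha_1y^2+\alpha_2yz+\alpha_3z^2).
\]
The following estimates are of standard Weyl type. We include the proof because
we cannot allow a factor $\log N$.

\begin{lemma}\label{lem:weyl}
For $Q\geq1$, the set $\{H\leq Q\}$ has measure at most $2Q^2N^{-2}$. Moreover,
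$\varphi\ll1$ and
\begin{gather}
 \int_\T\varphi^{9/4}\ll N^{-2},\qquad
 \int_{\{H>Q\}}\varphi^{9/4}\ll Q^{-1/40}N^{-2},\label{eq:phi}\\
 \int_\T|Z_1|^{14}\ll N^{-2},\qquad
 \int_{\T^3}|Z_2|^{14}\ll N^{-6}.\label{eq:mean}
\end{gather}
\end{lemma}

\begin{proof}
The measure bound follows by summing over $s\leq Q$. Dirichlet's approximation
theorem gives $H\leq2N$.

The planar lattice $\{(l,N^2(l\beta-l')):l,l'\in\Z\}$ has covolume $N^2$, and
its nonzero vectors have length $\gg H(\beta)$. For $j\geq1$, consider its
points in $[-2N,2N]\times[-jN,jN]$. If they are collinear, their number is
$\ll1+jN/H(\beta)$. Otherwise, it is bounded by a constant times the area
divided by the covolume, and so is $\ll j$. In either case,
\[
 |\{|l|\leq2N:\ \|l\beta\|\leq j/N\}|\ll\frac{jN}{H(\beta)}.
\]
Summing over powers of two, we obtain
\[
 \varphi\ll\sum_{j=1,2,4,\ldots}\frac1j\min\Big\{1,\frac jH\Big\}
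 \ll\frac{\log(2H)}H\ll H^{-9/10}.
\]
Thus, $\varphi^{9/4}\ll H^{-2-1/40}$. A dyadic decomposition and the measure
bound give \eqref{eq:phi}.

Weyl differencing shows that
$|\E_{x\in I}\,e(\alpha x^2+\theta x)|^2\ll\varphi(2\alpha)$, uniformly in
$\theta$. By Cauchy--Schwarz,
\[
 |Z_2|^2\leq\E_{y,y'\in I}\big|\E_{z\in I}\,e(\alpha_2(y-y')z)\big|
 \ll\varphi(\alpha_2).
\]
Hence, $|Z_1|^2\ll\varphi(2\alpha)$ and
$|Z_2|^6\ll\varphi(2\alpha_1)\varphi(\alpha_2)\varphi(2\alpha_3)$. Since
$\frac73>\frac94$, the bounds \eqref{eq:mean} follow from \eqref{eq:phi}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $B$ be a positive definite integer $3\times3$ matrix with diagonal entries
at most $N^2$. Let $F$ on $\Z^d$ and $F'$ on $\Z^d\times\Z^d$ be bounded in
absolute value by one. For every positive integer $Q$,
\[
 \Big|\sum_{(x,y,z)\in\X(B)}F(x)F'(y,z)\Big|
 \ll N^{3d-12}\big(Q^{-1/40}+Q^4\|F\|_{N,Q}\big).
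\]
\end{lemma}

\begin{proof}
Define the sets of lattice points
\[
 S=\{x:|x|^2=B_{11}\},\qquad
 V=\{(y,z):|y|^2=B_{22},\ y\cdot z=B_{23},\ |z|^2=B_{33}\}.
\]
All their coordinates lie in $I$. Orthogonality and \eqref{eq:mean} give
\begin{equation}\label{eq:sizes}
 |S|\leq|I|^d\int|Z_1|^d\ll N^{d-2},\qquad
 |V|\leq|I|^{2d}\int|Z_2|^d\ll N^{2d-6}.
\end{equation}
The sum in the lemma equals
$\int_{\T^2}U(\beta,\gamma)e(-\beta B_{12}-\gamma B_{13})\,d\beta\,d\gamma$,
where
\[
 U(\beta,\gamma)=\sum_{x\in S}\sum_{(y,z)\in V}
 F(x)F'(y,z)\,e\big(x\cdot(\beta y+\gamma z)\big).
\]
Two applications of Cauchy--Schwarz remove $F$ and $F'$:
\begin{equation}\label{eq:four}
 |U|^4\leq|S|^2|V|^2\sum_{x,x'\in S}\ \sum_{(y,z),(y',z')\in V}
 e\big((x-x')\cdot(\beta(y-y')+\gamma(z-z'))\big).
\end{equation}
The variables in this sum range over $I^d$, subject to eight quadratic
equations. After these equations are detected by characters, the sum factors
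over the $d$ coordinates. Its absolute value is thus at most
$|I|^{6d}\int_{\T^8}|Z(\Theta)|^d\,d\Theta$, where
\[
 Z(\Theta)=\E_{x,x',y,y',z,z'\in I}\
 e\big((x-x')(\beta(y-y')+\gamma(z-z'))+\Theta\cdot\psi\big)
\]
and $\psi=(x^2,x'^2,y^2,yz,z^2,y'^2,y'z',z'^2)$.

We need two bounds for $Z$. First, expand its fourteenth moment by
orthogonality and discard the phases involving $\beta$ and $\gamma$. This gives
\[
 \int_{\T^8}|Z|^{14}
 \leq\Big(\int|Z_1|^{14}\Big)^2\Big(\int|Z_2|^{14}\Big)^2\ll N^{-16}.
\]
Second, let $\mathsf K$ be the matrix with entries
$|I|^{-3/2}e(x(\beta y+\gamma z))$, with rows indexed by $x\in I$ and columns by
$(y,z)\in I^2$. Then
$Z=\operatorname{tr}(D_1\mathsf KD_2\mathsf K^*D_3\mathsf KD_4\mathsf K^*)$ for
diagonal unitary matrices $D_l$ depending on $\Theta$. H\"older's inequality
for Schatten norms yields
\[
 |Z|\leq\operatorname{tr}\big((\mathsf K\mathsf K^*)^2\big)
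 =\E_{x,x'\in I}\big|\E_{y,z\in I}\,e((x-x')(\beta y+\gamma z))\big|^2
 \ll\min\{\varphi(\beta),\varphi(\gamma)\}.
\]
As $d-14\geq18$, we conclude that
$\int|Z|^d\ll N^{-16}\varphi(\beta)^9\varphi(\gamma)^9$. Together with
\eqref{eq:sizes} and \eqref{eq:four}, this gives
\[
 |U(\beta,\gamma)|\ll N^{3d-8}\varphi(\beta)^{9/4}\varphi(\gamma)^{9/4}.
\]
By \eqref{eq:phi}, the region where $H(\beta)>Q$ or $H(\gamma)>Q$ contributes
$\ll Q^{-1/40}N^{3d-12}$.

The remaining region has measure at most $4Q^4N^{-4}$. There, each of $\beta$
and $\gamma$ is within $QN^{-2}$ of a fraction with denominator at most $Q$.
Since $|y|,|z|\leq N$, we have $\beta y+\gamma z=r+\zeta/N$ with
$r\in(Q!)^{-1}\Z^d$ and $|\zeta|\leq2Q$. Therefore,
\[
 |U(\beta,\gamma)|\leq|V|N^{d-2}\|F\|_{N,Q}\ll N^{3d-8}\|F\|_{N,Q}.
\]
Adding the two contributions proves the lemma.
\end{proof}

\subsection{Weighted spherical averages along orbits}

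For a function $f$ on a system, write $f_\omega(x)=f(T^x\omega)$. In this
subsection, $N$ runs through the powers of two. The next lemma is a weighted
variant of Magyar's spherical ergodic theorem~\cite{Magyar02}, and its proof
follows the method of \cite{MSW}.

We use Wiener's ergodic theorem~\cite{Wiener}: the averages of an $L^2$
function over centered balls in $\Z^d$ converge almost everywhere, and the
associated maximal operator is bounded on $L^2$ with a constant depending only
on $d$. The same holds for Gaussian averages, which are mixtures of ball
averages.

\begin{lemma}\label{lem:orbit}
For every positive integer $Q$ and every $\varepsilon>0$, there are $K\geq1$ and
$\eta>0$ such that
\[
 \Big\|\limsup_{N\to\infty}\|f_\omega\|_{N,Q}\Big\|_{L^2(\mu)}\leq\varepsilon
\]
for every system and every measurable $f:\Omega\to[-1,1]$ with
$\|\Pi_Kf\|_2\leq\eta$.
\end{lemma}

\begin{proof}
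By \eqref{eq:sizes}, the normalized sums defining $\|f_\omega\|_{N,Q}$ are
Lipschitz in $\zeta$ with constant $O(1)$. Up to an error $\varepsilon/2$, we
may therefore restrict $(r,\zeta)$ to a finite set depending only on $d$, $Q$,
and $\varepsilon$. Fix one such pair, and put
\[
 \Psi(\omega)=\limsup_{N\to\infty}\ N^{2-d}\max_{n\leq N^2}
 \Big|\sum_{|x|^2=n}f(T^x\omega)\,e\big((r+\zeta/N)\cdot x\big)\Big|.
\]
We will prove that
\begin{equation}\label{eq:goal}
 \|\Psi\|_2\ll\sum_{s\geq1}s^{1-d/2}\|\Pi_{sQ!}f\|_2.
\end{equation}
For $K=R!\,Q!$, the right side is $\ll\|\Pi_Kf\|_2+R^{2-d/2}$. The lemma then
follows on taking $R$ large and $\eta$ small.

For $\alpha\in\T$, define
\[
 \Theta_N(\alpha)f=N^{-d}\sum_{x\in\Z^d}e^{-\pi|x|^2/N^2}
 e\big(\alpha|x|^2+(r+\zeta/N)\cdot x\big)\,f\circ T^x.
\]
By orthogonality, the expression under the upper limit in $\Psi$ is at most
$e^\pi N^2\int_\T|\Theta_N(\alpha)f|\,d\alpha$. Dirichlet's theorem allows us to
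write $\alpha=l/s+\tau/N^2$ with $\gcd(l,s)=1$ and $s\rho\leq N$, where
$\rho=\max\{1,|\tau|\}$. Thus,
\begin{equation}\label{eq:arcs}
 \Psi\ll\limsup_{N\to\infty}\sum_{s\geq1}\
 \sum_{\substack{l\bmod s\\ \gcd(l,s)=1}}\int_\R
 \mathbf1_{\{N\geq s\rho\}}\big|\Theta_N(l/s+\tau/N^2)f\big|\,d\tau.
\end{equation}

Fix $s$, $l$, and $\tau$. We use the spectral theorem, under which composition
with $T^x$ corresponds to multiplication by $e(\theta\cdot x)$,
$\theta\in\T^d$. Write $g(T)$ for the operator with multiplier $g$. Poisson
summation gives $\Theta_N(l/s+\tau/N^2)=m_N(T)$, where
\[
 m_N(\theta)=\sum_{v\in\Z^d}\mathfrak g(v)\,
 \mathfrak J\big(N(\theta+r-v/s)+\zeta\big),
\]
\[
 \mathfrak g(v)=s^{-d}\sum_{x\bmod s}e\Big(\frac{l|x|^2+v\cdot x}s\Big),\qquad
 \mathfrak J(\xi)=(1-2i\tau)^{-d/2}\exp\Big(-\frac{\pi|\xi|^2}{1-2i\tau}\Big).
\]
The bound for quadratic Gauss sums and the formula for $\mathfrak J$ give
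\[
 |\mathfrak g(v)|\leq(2/s)^{d/2},\qquad
 |\mathfrak J(\xi)|\leq\rho^{-d/2}e^{-\pi|\xi|^2/(5\rho^2)}.
\]
Let $v_0$ be obtained by rounding each coordinate of $s(\theta+r)$ to the
nearest integer, with ties rounded up. Put $\xi=\theta+r-v_0/s$ and
\[
 g(\theta)=\mathfrak J(\zeta)\,\mathfrak g(v_0),\qquad
 p_N(\theta)=\sum_{v\in\Z^d}e^{-\pi N^2|\theta+r-v/s|^2}.
\]
Both functions are $\Z^d$-periodic, and $|g|\ll(s\rho)^{-d/2}$.

We compare $m_N$ with $gp_N$ for $N\geq s\rho$. Since
$|\theta+r-v/s|\geq|v-v_0|/(2s)$, the terms with $v\ne v_0$ contribute
$\ll_Q(s\rho)^{-d/2}s\rho/N$ to each. The terms with $v=v_0$ differ by
\[
 |\mathfrak g(v_0)|\,
 \big|\mathfrak J(N\xi+\zeta)-\mathfrak J(\zeta)e^{-\pi N^2|\xi|^2}\big|
 \ll_Q(s\rho)^{-d/2}\min\Big\{N|\xi|,\,1,\,\frac\rho{N|\xi|}\Big\}.
\]
Here we used the mean value theorem when $N|\xi|\leq1$, and Gaussian decay when
$N|\xi|\geq\rho$. Summing over powers of two, we obtain, uniformly in $\theta$,
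\[
 \sum_{N\geq s\rho}|m_N(\theta)-g(\theta)p_N(\theta)|
 \ll_Q(s\rho)^{-d/2}\log(2\rho).
\]
Consequently,
\begin{equation}\label{eq:square}
 \Big\|\Big(\sum_{N\geq s\rho}|m_N(T)f-p_N(T)g(T)f|^2\Big)^{1/2}\Big\|_2
 \ll_Q(s\rho)^{-d/2}\log(2\rho).
\end{equation}
In particular, these differences tend to zero almost everywhere.

A second use of Poisson summation shows that
\[
 p_N(T)f'=(s/N)^d\sum_{x\in s\Z^d}e^{-\pi|x|^2/N^2}e(r\cdot x)\,f'\circ T^x.
\]
This is a Gaussian average for the action of $s\Z^d$ on the product of $\Omega$
with a finite rotation, which accounts for the factor $e(r\cdot x)$. Its total
mass is bounded for $N\geq s$ and tends to one. Wiener's theorem therefore gives
a maximal inequality and almost everywhere convergence. The limit is the
spectral projection of $f'$ onto $\{\theta:\theta+r\in s^{-1}\Z^d\}$, so its
norm is at most $\|\Pi_{sQ!}f'\|_2$. Taking $f'=g(T)f$ and using
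\eqref{eq:square}, we conclude that
\begin{align}
 \Big\|\sup_{N\geq s\rho}|m_N(T)f|\Big\|_2
 &\ll_Q(s\rho)^{-d/2}\log(2\rho),\label{eq:sup}\\
 \Big\|\limsup_{N\to\infty}|m_N(T)f|\Big\|_2
 &\ll(s\rho)^{-d/2}\|\Pi_{sQ!}f\|_2.\label{eq:limsup}
\end{align}
The right side of \eqref{eq:sup} is summable in $s,l$ and integrable in $\tau$.
For almost every $\omega$, Fatou's lemma thus lets us move the upper limit in
\eqref{eq:arcs} inside the sums and the integral. Minkowski's inequality and
\eqref{eq:limsup} now give \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triples}\textup{(ii)}]
Apply Lemma~\ref{lem:local} with $F=F'=1$, $Q=1$, and $N$ of order
$\sqrt\lambda$. Since $\|1\|_{N,1}\ll1$, we get
$|\X(\lambda G)|\ll_G\lambda^\kappa$.

Next, choose a nonsingular integer $3\times3$ matrix $Y$ whose first two columns
are $a$ and $b$, and let $B=\lambda Y\tp GY$. The map $X\mapsto XY$ is a
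bijection from $\X(\lambda G)$ to the intersection of $\X(B)$ with the subgroup
$\Z^{d\times3}Y$. This subgroup contains $(\det Y)\Z^{d\times3}$. Its indicator
is therefore an average of characters
\[
 (x,y,z)\longmapsto e(r_1\cdot x+r_2\cdot y+r_3\cdot z),\qquad
 r_1,r_2,r_3\in(\det Y)^{-1}\Z^d.
\]
For each character, apply Lemma~\ref{lem:local} with
\[
 F(x)=f_\omega(x)e(r_1\cdot x),\qquad
 F'(y,z)=f_\omega(y)e(r_2\cdot y+r_3\cdot z).
\]
We take $N$ to be the least power of two with $N^2\geq\max_iB_{ii}$. If
$Q\geq|\det Y|$, then $\|F\|_{N,Q}=\|f_\omega\|_{N,Q}$. Hence,
\[
 \lambda^{-\kappa}\Big|\sum_{X\in\X(\lambda G)}
 f(T^{Xa}\omega)f(T^{Xb}\omega)\Big|
 \ll_{G,Y}Q^{-1/40}+Q^4\|f_\omega\|_{N,Q}.
\]
Choose $Q$ so that the first term contributes at most $\varepsilon/2$.
Lemma~\ref{lem:orbit} then supplies $K$ and $\eta$ for which the upper limit of
the second term contributes at most $\varepsilon/2$ to the integral.
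\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{Dimension \texorpdfstring{$k+2$}{k+2} is not enough}

The lower bound in Corollary~\ref{cor:simplex} comes from a classical
arithmetic obstruction. It is present even when $A$ is the whole lattice.

\begin{lemma}\label{lem:lower}
For every $k\geq1$, we have $D(k)\geq k+3$.
\end{lemma}

\begin{proof}
Let $\Delta$ have $k$ mutually orthogonal edges at its root, with squared
lengths $1,\ldots,1,7$. Suppose that $\Z^{k+2}$ contains a copy of
$q\sqrt\lambda\,\Delta$ for some perfect square $\lambda$. Then $\Q^{k+2}$
contains $k-1$ orthonormal vectors and a vector of squared length $7$ orthogonal
to them. By Witt cancellation, the orthogonal complement of the first $k-1$
vectors is isometric to $\Q^3$. This is impossible, since $7$ is not a sum of
three rational squares. Smaller dimensions are excluded by inclusion in
$\Z^{k+2}$.
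\end{proof}

Thus, the hypothesis $k\leq d-3$ in Theorem~\ref{thm:main} cannot be relaxed.
When $k\equiv1\pmod4$, the obstruction already occurs for the lattice simplex
$\{0,e_1,\ldots,e_k\}$. Indeed, multiplication by a quaternion of norm $\lambda$
shows that $\lambda I_4$ and $I_4$ are rationally equivalent. Hence,
$\lambda I_k$ is equivalent to $\operatorname{diag}(1,\ldots,1,\lambda)$, and the
same argument excludes every $\lambda\equiv7\pmod8$ in dimension $k+2$.

\subsection{Open questions}

\paragraph{The exact threshold.}
Corollary~\ref{cor:simplex} determines $D(k)$ up to an additive constant, but
it does not improve on \cite{LMNW} for $k\leq14$. The condition $d\geq32$ comes
from Lemma~\ref{lem:local}. Divisibility by $8$ comes from the use of even
unimodular lattices.

\begin{question}
Is $D(k)=k+3$ for every $k\geq2$?
\end{question}

\paragraph{The uniform measure on copies.}
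Our proof averages over a specially constructed probability measure on the
copies of a simplex. It does not estimate the proportion of all pinned lattice
copies that lie in $A$. We do not know whether this proportion is bounded below
when $D=k+O(1)$.

\end{document}
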